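\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\O{\mathcal{O}}
\def\I{\mathcal{I}}
\def\K{\mathcal{K}}
\def\L{\Lambda}
\def\g{\gamma}
\def\m{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title{Log canonical pairs from general projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
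\keywords{General projection, log canonical singularities, Du Bois
singularities, arc spaces, Castelnuovo--Mumford regularity.}

\begin{document}

\begin{abstract}
By counting arcs, we prove that the image $V\subset\P^{n+e}$ of a smooth
$n$-dimensional variety under a general projection gives a log canonical pair
$(\P^{n+e},eV)$ whenever $n\le 4e+4$, and that this fails for sufficiently
positive embeddings if $n\ge 4e+16$ and $e\ge 7$. This answers a question of
de Fernex and Ein, and shows that the smallest dimension to which one can always
project is $5n/4+O(1)$. In the first range the image is Du Bois and satisfies
the regularity bound of Bertram--Ein--Lazarsfeld.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$, and prove the following result on the singularities that a
smooth variety acquires under projection.

\begin{thm}\label{thm:main}
Let $X\subset\P^r$ be a smooth projective variety of dimension $n$, let
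$1\le e\le r-n$, and let $V\subset\P^{n+e}$ be the image of $X$ under a general
linear projection.
\begin{enumerate}
\item[(a)] If $n\le 4e+4$, then the pair $(\P^{n+e},eV)$ is log canonical.
\item[(b)] If $n\ge 4e+16$, $e\ge 7$, and $\Omega_X(1)$ is ample, then the pair
$(\P^{n+e},eV)$ is not log canonical.
\end{enumerate}
\end{thm}

Part (a) makes no assumption on the embedding. The assumption in (b) holds for
any $X$ embedded by the third or a higher power of a very ample line bundle.

The interest of this condition comes from Castelnuovo--Mumford regularity. For a
subvariety $V\subset\P^N$ of codimension $e$, let $d(V)$ be the least value of
$d_1+\dots+d_e$ over all systems of forms of degrees $d_1\ge d_2\ge\cdots$ that
cut out $V$ as a scheme. The inequality
\begin{equation}\label{eq:BEL}
\reg(V)\le d(V)-e+1
\end{equation}
was proved for smooth varieties in \cite{BEL}, and for local complete
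intersections with rational singularities in \cite{CU}. De Fernex and Ein
\cite{dFE} showed that it holds as soon as $(\P^N,eV)$ is log canonical. This
condition was later seen to be intrinsic to $V$, which is then called
\emph{Mather--Jacobian log canonical} \cite{dFD,Ish}.

It is checked in \cite[Example~5.7]{dFE} that a general projection of a smooth
$n$-fold to $\P^{2n}$, which has only isolated double points, satisfies the
condition. A general projection to $\P^{n+1}$ does so for $n\le5$, but need not
for $n\ge30$ \cite{Doh}. The paper \cite{dFE} ends by asking whether there is an
intermediate dimension, strictly between $n$ and $2n$, for which the condition
always holds. Let $\phi(n)$ be the least $N>n$ such that a general projection to
$\P^N$ of every smooth projective $n$-fold is Mather--Jacobian log canonical.
The theorem answers the question, and leaves at most four possible values for
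$\phi(n)$ when $n$ is large.

\begin{cor}\label{cor:phi}
We have
$$
\Big\lceil \frac{5n-15}{4}\Big\rceil\le\phi(n)\le\Big\lceil \frac{5n-4}{4}\Big\rceil ,
$$
the upper bound for $n\ge5$ and the lower bound for all sufficiently large $n$.
\end{cor}

General projections to hypersurfaces are known to be seminormal \cite{GT,RZ};
see \cite{ZN} for some cases of higher codimension. In codimension $e\ge2$ a
singular general projection is not Cohen--Macaulay, and the methods used for
hypersurfaces do not carry over. Theorem~\ref{thm:main} gives the following.

\begin{cor}\label{cor:DB}
If $n\le4e+4$, then the variety $V$ in Theorem~\ref{thm:main} has Du Bois
singularities. In particular it is seminormal.
\end{cor}

\begin{cor}\label{cor:reg}
If $n\le4e+4$, then
$$
H^i(\P^{n+e},\I_V(k))=0\quad\text{for }\ i>0,\ k\ge d(V)-n-e,
$$
and \eqref{eq:BEL} holds. If in addition $e\ge2$ and $V$ is singular, then
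$\reg(V)\le d(V)-e$.
\end{cor}

The proof of Theorem~\ref{thm:main} uses neither equations for $V$ nor a
resolution of singularities. Pulling the projection back along an arc in
$\P^{n+e}$ produces a finite algebra over $\C[[t]]$. By transversality, the arcs
producing a given algebra $R$ of length $m$ have codimension
$em+\dim\Aut R$. Log canonicity therefore follows if these algebras have no more
moduli than automorphisms. We prove that this is so for algebras generated by
four elements as a module, by degenerating the associativity equations to
monomials. With five generators it is false, even for smoothable algebras, and
this gives (b). The slope $5/4$ arises because fibers of length five first
appear when $n$ is about $4e$.

Several ingredients come from earlier work. The criterion for log canonicity in
terms of arcs is that of \cite{Mus,ELM}. The transversality argument is Mather's
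\cite{Mat}, in a form close to \cite{BE1,BE2}. The use of points of high corank
to produce bad singularities is due to Lazarsfeld \cite[Section~7.2]{Laz}. The
use of algebras with $\m^3=0$ to produce unexpectedly large families goes back
to \cite{IE}, and the smoothable ones among them were studied in \cite{EV}.

Two things are not achieved here. The values $4e+5\le n\le 4e+15$ are left
undecided. Also, our regularity bounds are in terms of the equations of $V$. They
do not prove the conjectural inequality $\reg(X)\le\deg X-\codim X+1$ for smooth
varieties, which is the main problem behind \cite{BEL,dFE}.

\section{Contact loci and Fitting ideals}

Throughout we write $N=n+e$, $P=\P^N$ and $\L=\C[[t]]$. The length of a
finite-dimensional $\C$-algebra $R$ is denoted by $\ell(R)$. If $Y$ is a smooth
quasi-projective variety, then the scheme $Y(R)$ of morphisms
$\iota\colon\Spec R\to Y$ is smooth of dimension $\ell(R)\dim Y$, and its tangent
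space at $\iota$ is the $R$-module $\iota^*T_Y$. In particular
$J_m=P(\L/t^{m+1})$ is the space of $m$-jets of $P$.

For a proper closed subscheme $Z\subset P$, let $\Cont^m(Z)$ and
$\Cont^{\ge m}(Z)$ be the sets of arcs $\Spec\L\to P$ along which the ideal of
$Z$ has order exactly $m$ and at least $m$. They are inverse images of subsets of
$J_m$, and their codimensions are measured there.

\begin{thm}[\cite{Mus,ELM}]\label{thm:arcs}
The following are equivalent:
\begin{enumerate}
\item[(i)] the pair $(P,eZ)$ is log canonical;
\item[(ii)] $\codim\Cont^m(Z)\ge em$ for every $m\ge1$;
\item[(iii)] $\codim\Cont^{\ge m}(Z)\ge em$ for every $m\ge1$.
\end{enumerate}
\end{thm}

Let $\pi\colon X\to P$ be a finite morphism with image $V$, and let $F\subset P$
be the subscheme defined by the zeroth Fitting ideal of $\pi_*\O_X$. This ideal
annihilates $\pi_*\O_X$, so $V\subseteq F$. Thus $(P,eV)$ is log canonical if
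$(P,eF)$ is.

For an arc or a jet $\g$ of $P$ we consider the $\L$-algebra
$$
R_\g=\g^*\pi_*\O_X .
$$
The spectrum of $R_\g/tR_\g$ is the fiber of $\pi$ over $\g(0)$; fibers always
carry their scheme structure. Since Fitting ideals commute with base change, an
arc $\g$ lies in $\Cont^m(F)$ if and only if $\ell(R_\g)=m$. In that case
$t^mR_\g=0$, so $R_\g$ is unchanged when $\g$ is replaced by its $m$-jet.

\section{Transversality for general projections}

From now on $X\subset\P^r$ is as in Theorem~\ref{thm:main}, and $\pi\colon X\to P$
is a linear projection from a center disjoint from $X$.

\begin{defi}
Let $A$ be a nonzero finite-dimensional $\C$-algebra. We say that $\pi$ is
\emph{$A$-transverse} if for every $q\in P$ and every closed embedding
$\iota\colon\Spec A\to\pi^{-1}(q)\subset X$ the map
\begin{equation}\label{eq:transv}
\iota^*T_X\oplus T_qP\to A\otimes T_qP,\qquad (\xi,v)\mapsto d\pi(\xi)-1\otimes v,
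\end{equation}
is surjective.
\end{defi}

\begin{lem}\label{lem:Mather}
For fixed $A$, a general projection is $A$-transverse. For such a projection, the
set of points $q\in P$ whose fiber contains a copy of $\Spec A$ has dimension at
most
$$
N-e\,\ell(A)-\dim\Aut A,
$$
and is empty if this number is negative.
\end{lem}

\begin{proof}
Projections are parametrized by the open set $U$ of tuples $(l_0,\dots,l_N)$ of
linear forms with no common zero on $X$. The triples $(\pi,\iota,q)$ as in the
definition form a locally closed subset of $U\times X(A)\times P$, which we
partition into finitely many smooth varieties. By generic smoothness, if $\pi$ is
general, then every tangent vector to $U$ at $\pi$ lifts to a first order
deformation of any given triple $(\pi,\iota,q)$.

Choose coordinates with $q=[1:0:\dots:0]$, and let $B\subseteq A^N$ be the image
of \eqref{eq:transv}. It is the sum of $\C^N$ and an $A$-submodule. Let
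$A_1\subseteq A$ be the space of functions $\iota^*(l/l_0)$ with $l$ linear.
Lifting the tangent vectors $(0,l'_1,\dots,l'_N)$ shows that $A_1^N\subseteq B$.
Hence $A_1\cdot B\subseteq B$. As $A_1$ generates $A$, we see that $B$ is a
submodule containing $\C^N$, so $B=A^N$.

It follows that the scheme of pairs $(\iota,q)$ is empty or smooth of dimension
$n\ell(A)+N-N\ell(A)=N-e\,\ell(A)$. The group $\Aut A$ acts freely on it without
moving $q$, which gives the second assertion.
\end{proof}

We will use two classical facts. There are only finitely many $\C$-algebras of
length at most six, up to isomorphism \cite{Poo}. The ideals of colength $m$ in
$\C[[x,y]]$ form an irreducible variety of dimension $m-1$ \cite{Bri}. Recall that
a local scheme is \emph{curvilinear} if it is isomorphic to $\Spec\C[x]/(x^m)$ for
some $m$.

\begin{prop}\label{prop:fibers}
Suppose that $n\le4e+4$ and $\pi$ is general. Then every connected component of
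every fiber of $\pi$ is curvilinear or has length at most four. Moreover, $\pi$ is
$A$-transverse for every $A$ such that $\Spec A$ is isomorphic to a fiber.
\end{prop}

\begin{proof}
A component violating the first assertion contains a subscheme $\Spec A$ of length
five and embedding dimension $k\in\{2,3,4\}$. The surjections
$\C[[x_1,\dots,x_k]]\to A$ form a variety of dimension $4k$, and two of them have
the same kernel exactly when they differ by an automorphism of $A$. The kernels
depend on at most $3$, $5$ and $0$ parameters, respectively. Indeed, for $k=2$
they lie in a proper closed subset of the four-dimensional variety of ideals of
colength five. For $k=3$ they correspond to hyperplanes in the space of quadratic
forms, and for $k=4$ there is only one. Hence $\dim\Aut A\ge5$, and
$$
N-5e-\dim\Aut A\le n-4e-5<0 .
$$
There are finitely many such $A$, so Lemma~\ref{lem:Mather} excludes them all.

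Fibers have length at most $\deg X$, as a further general projection to $\P^n$ is
finite and flat on $X$. They therefore belong to a finite list of isomorphism
classes that does not depend on $\pi$, and we apply Lemma~\ref{lem:Mather} to each
member of the list.
\end{proof}

We now pass from points of $P$ to jets. Let $R$ be a $\L$-algebra of finite length
with $t^{m+1}R=0$. A jet $\g\in J_m$ induces a point $\g_R\in P(R)$. Let
$$
H_m(R)\subseteq X(R)\times J_m
$$
be the scheme of pairs $(\iota,\g)$ such that $\pi\circ\iota=\g_R$ and the
restriction $\iota_0$ of $\iota$ to $\Spec R/tR$ is an embedding. To give such a
pair is to give $\g$ and a surjection of $\L$-algebras $R_\g\to R$.

\begin{lem}\label{lem:H}
Suppose that $\pi$ is $(R/tR)$-transverse. Then for every $(\iota,\g)\in H_m(R)$
the linearization
\begin{equation}\label{eq:lin}
\iota^*T_X\oplus\g^*T_P\to\g_R^*T_P
\end{equation}
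of the equation $\pi\circ\iota=\g_R$ is surjective. In particular $H_m(R)$ is
empty or smooth of pure dimension $\dim J_m-e\,\ell(R)$. Every embedding $\iota_0$
of $\Spec R/tR$ in a fiber of $\pi$ extends to a point of $H_m(R)$.
\end{lem}

\begin{proof}
The map \eqref{eq:lin} is $\L$-linear and reduces to \eqref{eq:transv} modulo $t$,
so it is surjective by Nakayama's lemma. This gives the smoothness and the
dimension.

Given $\iota_0$ with image in the fiber over $q$, extend it to some
$\iota\in X(R)$, and let $\g$ be the constant jet at $q$. Suppose that
$\pi\circ\iota$ and $\g_R$ agree modulo $t^i$ for some $i\ge1$. Their difference
modulo $t^{i+1}$ lies in $(t^iR/t^{i+1}R)\otimes T_qP$, so it is $t^i$ times the
image of some $(\xi,v)$ under \eqref{eq:transv}. After correcting $(\iota,\g)$ by
$-t^i(\xi,v)$, they agree modulo $t^{i+1}$. The process ends since $t$ is
nilpotent.
\end{proof}

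\section{Finite algebras over a power series ring}

A \emph{pointed module} is a $\L$-module $M$ of finite length together with an
element $1$ that has the same annihilator as $M$. Such an element generates a
direct summand, so there are finitely many pointed modules of each length, up to
isomorphism. Let $G(M)$ be the group of $\L$-linear automorphisms of $M$ fixing
$1$. Let $S(M)$ be the algebraic set of commutative and associative $\L$-bilinear
products on $M$ with unit $1$. Let $S^\circ(M)\subseteq S(M)$ be the open subset
where the resulting $\L$-algebra is generated by one element.

The next estimate is the main step in the proof of Theorem~\ref{thm:main}(a).

\begin{prop}\label{prop:moduli}
Let $M$ be a pointed module.
\begin{enumerate}
\item[(i)] We have $\dim S^\circ(M)\le\dim G(M)$.
\item[(ii)] If $M$ is generated by four elements, then $\dim S(M)\le\dim G(M)$.
\end{enumerate}
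\end{prop}

\begin{proof}
(i) Let $m$ be the length of $M$. The pairs consisting of a product in
$S^\circ(M)$ and an algebra generator form a set of dimension $\dim S^\circ(M)+m$.
Each pair determines a subscheme of length $m$ of $\Spec\C[t,x]$ supported on the
line $t=0$, and pairs determining the same subscheme lie in one orbit of $G(M)$.
By \cite{Bri}, these subschemes depend on $m$ parameters, and (i) follows.

(ii) Write
$$
M=\bigoplus_{i=0}^3(\L/t^{\nu_i})\,x_i,\qquad x_0=1,\qquad
\nu_0\ge\nu_1\ge\nu_2\ge\nu_3\ge0 .
$$
Since $\Hom(\L/t^{\nu_i},\L/t^{\nu_j})$ has dimension $\nu_{\max(i,j)}$, we have
$$
\dim G(M)=2\nu_1+4\nu_2+6\nu_3 .
$$
A commutative bilinear product with unit $x_0$ is given by
$$
x_ix_j=\sum_{l=0}^3t^{\nu_l-\nu_{\max(i,j,l)}}\,u_{ij}^l\,x_l\qquad(1\le i,j\le3),
$$
where the $24$ constants $u_{ij}^l=u_{ji}^l$ range freely over
$\L/t^{\nu_{\max(i,j,l)}}$. These products form an affine space of dimension
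$2\nu_1+7\nu_2+15\nu_3$. We must show that associativity defines a subset of
codimension at least $3\nu_2+9\nu_3$. The codimension does not change if we let
every $u_{ij}^l$ range over $\L/t^{\nu_0}$, and we do so.

We degenerate the equations twice. Recall that if the coordinates on an affine
space are given positive weights, then replacing each equation of a system by its
part of highest weight cannot lower the dimension of the zero set. Our coordinates
are the coefficients of the powers of $t$ in the $u_{ij}^l$. All coefficients of
one $u_{ij}^l$ will receive the same weight.

Fix $i,j,k\in\{1,2,3\}$ and $l\in\{0,1,2,3\}$. Put $\alpha=\max(i,j)$,
$\beta=\max(k,l)$ and $\mu=\max(\alpha,\beta)$. The coefficient of $x_l$ in
$(x_ix_j)x_k$ is $t^{\nu_l-\nu_\mu}$ times
\begin{equation}\label{eq:triple}
\delta_{kl}\,t^{\nu_0-\nu_{\min(\alpha,k)}}u_{ij}^0+\sum_{s=1}^3t^{\epsilon_s}u_{ij}^su_{sk}^l,
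\qquad
\epsilon_s=\nu_s-\nu_{\max(s,\alpha)}-\nu_{\max(s,\beta)}+\nu_\mu .
\end{equation}
Here $\epsilon_s$ is the distance from $\nu_s$ to the interval with endpoints
$\nu_\alpha,\nu_\beta$. Associativity says that \eqref{eq:triple} is symmetric in
$i,j,k$ modulo $t^{\nu_\mu}$.

Give $u_{ij}^l$ the weight $10+l-\max(i,j,l)$. The weight of $u_{ij}^su_{sk}^l$ is
then $20+l-\mu$ minus the distance from $s$ to the interval with endpoints
$\alpha,\beta$. The linear term has weight at most $10$. So the part of
\eqref{eq:triple} of highest weight is
$$
[ij|kl]:=\sum_{\min(\alpha,\beta)\le s\le\max(\alpha,\beta)}u_{ij}^su_{sk}^l ,
$$
and its weight is symmetric in $i,j,k$. It is therefore enough to bound the
codimension of the set where $[ij|kl]$ is symmetric in $i,j,k$ modulo
$t^{\nu_\mu}$.

Write $a_{ij},b_{ij},c_{ij},d_{ij}$ for $u_{ij}^0,u_{ij}^1,u_{ij}^2,u_{ij}^3$, and
assign new weights as follows:
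$$
\begin{array}{c|rrrrrr}
ij&11&12&13&22&23&33\\ \hline
a&0&0&8&-1&-4&-5\\
b&-1&0&5&0&2&2\\
c&0&-1&-3&1&0&1\\
d&0&0&-2&5&-5&5
\end{array}
$$
The equations are now homogeneous, so adding a constant makes these weights
positive without affecting the parts of highest weight. We retain twelve
equations. The last column lists the weights of the terms, in order.
{\small
$$
\begin{array}{l|l|l}
{[22|30]-[23|20]}&d_{22}a_{33}+c_{22}a_{23}-c_{23}a_{22}-d_{23}a_{23}&0,-3,-1,-9\\
{[33|20]-[23|30]}&d_{33}a_{23}+c_{33}a_{22}-d_{23}a_{33}&1,0,-10\\
{[23|10]-[13|20]}&d_{23}a_{13}+b_{23}a_{11}+c_{23}a_{12}-c_{13}a_{22}-d_{13}a_{23}&3,2,0,-4,-6\\
{[13|20]-[12|30]}&c_{13}a_{22}+d_{13}a_{23}-c_{12}a_{23}-d_{12}a_{33}&-4,-6,-5,-5\\
{[12|31]-[13|21]}&d_{12}b_{33}+c_{12}b_{23}-c_{13}b_{22}-d_{13}b_{23}&2,1,-3,0\\
{[11|32]-[13|12]}&d_{11}c_{33}+b_{11}c_{13}+c_{11}c_{23}-c_{13}c_{12}-d_{13}c_{13}&1,-4,0,-4,-5\\
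{[13|11]-[11|31]}&d_{13}b_{13}+c_{13}b_{12}-c_{11}b_{23}-d_{11}b_{33}&3,-3,2,2\\
{[23|11]-[13|21]}&b_{23}b_{11}+c_{23}b_{12}+d_{23}b_{13}-c_{13}b_{22}-d_{13}b_{23}&1,0,0,-3,0\\
{[23|12]-[13|22]}&c_{23}c_{12}+d_{23}c_{13}-c_{13}c_{22}-d_{13}c_{23}&-1,-8,-2,-2\\ \hline
{[22|10]-[12|20]}&c_{22}a_{12}+b_{22}a_{11}-c_{12}a_{22}&1,0,-2\\
{[11|21]-[12|11]}&c_{11}b_{22}-c_{12}b_{12}&0,-1\\
{[12|10]-[11|20]}&b_{12}a_{11}+c_{12}a_{12}-b_{11}a_{12}-c_{11}a_{22}&0,-1,-1,-1
\end{array}
$$
}%
The first nine expressions must vanish modulo $t^{\nu_3}$, and the last three
modulo $t^{\nu_2}$. In each row the first term has strictly the highest weight,
and each of the $24$ constants occurs in exactly one of these twelve terms. A
congruence $uv\equiv0\pmod{t^\nu}$ in two independent constants defines a union of
linear spaces of codimension $\nu$. As our twelve congruences involve disjoint
sets of coordinates, together they have codimension $9\nu_3+3\nu_2$.
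\end{proof}

For Theorem~\ref{thm:main}(b) we need a large family of smoothable algebras with
five generators. All algebras with Hilbert function $(1,5,4)$ are smoothable
\cite[Proposition~4.2]{GKS}. The following weaker statement suffices, and can be
checked by hand.

\begin{lem}\label{lem:family}
Let $W$ be a vector space with basis $t,x_1,\dots,x_4$, and let
$$
A_0=\C[x_1,\dots,x_4]/(x_1,\dots,x_4)^2 .
$$
There is a locally closed subvariety $\K\subseteq\Gr(11,\Sym^2W)$ of dimension at
least $38$ such that, for every $K\in\K$, the algebra $R_K=\Sym W/(K)$ has the
following properties:
\begin{enumerate}
\item[(i)] its Hilbert function is $(1,5,4)$, and $R_K/tR_K=A_0$;
\item[(ii)] $\Spec R_K$ is the flat limit of $\lambda\Gamma$ as $\lambda\to0$, for
a set $\Gamma\subset\A^5$ of ten points with distinct $t$-coordinates.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E=\C[z]/(z^9-1)$. A linear map $\varphi\colon W\to E$ amounts to a list of
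nine points of $\A^5$. Let $\Gamma$ consist of these and the origin. Let
$K_\varphi$ be the kernel of the multiplication map $\Sym^2W\to E/\varphi(W)$.
Consider the open set $\Phi\subset\Hom(W,E)$ on which $\varphi$ is injective, $tW$
maps onto $E/\varphi(W)$, and $W\cdot K_\varphi=\Sym^3W$. For $\varphi\in\Phi$, the
space $K_\varphi$ has dimension $11$ and satisfies (i).

For each $g\in K_\varphi$ there is an $h\in W$ such that $g-h$ vanishes on
$\Gamma$, so $K_\varphi$ lies in the ideal of the limit of $\lambda\Gamma$. For
general $\varphi$ the ten points have distinct $t$-coordinates, and comparing
lengths gives (ii). It remains to find a point of $\Phi$ at which the differential
of $\varphi\mapsto K_\varphi$ has rank $38$.

Let $\Sigma=\{1,2,3,5,8\}\subset\Z/9$. Choose a basis $(w_s)_{s\in\Sigma}$ of $W$
with $t=w_1+w_5$, and set $\varphi(w_s)=z^s$. Modulo $\varphi(W)$, the products
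$tw_1,tw_2,tw_3,tw_8$ map to the basis $z^6,z^7,z^4,1+z^4$. The space $K_\varphi$
is spanned by
\begin{gather*}
w_1^2,\quad w_1w_2,\quad w_2w_3,\quad w_2w_8,\quad w_3w_5,\quad w_3w_8,\quad w_5^2,\\
w_1w_3-w_2^2,\quad w_2^2-w_5w_8,\quad w_1w_5-w_3^2,\quad w_2w_5-w_8^2 .
\end{gather*}
Eight cubic monomials are not divisible by one of the seven monomials in this
list. The binomials make each of them congruent to one that is:
\begin{gather*}
w_1w_3^2\equiv w_1^2w_5,\quad w_1w_5w_8\equiv w_1^2w_3,\quad
w_1w_8^2\equiv w_1w_2w_5,\quad w_2^3\equiv w_1w_2w_3,\\
w_2^2w_5\equiv w_5^2w_8,\quad w_3^3\equiv w_1w_3w_5,\quad
w_5w_8^2\equiv w_2w_5^2,\quad w_8^3\equiv w_2w_5w_8 .
\end{gather*}
Thus $\varphi\in\Phi$.

A tangent vector $\dot\varphi$ is killed by the differential if and only if, for
every $g-h$ as above, the derivative of $\varphi(g-h)$ along $\dot\varphi$ lies in
$\varphi(W)$. This condition respects the grading by $\Z/9$, so we may treat
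separately the vectors $\dot\varphi(w_s)=f_sz^{s+j}$ for each $j\in\Z/9$. The
relations $g-h$ of degree $\sigma$ impose nothing if $\sigma+j\in\Sigma$. Otherwise
they impose the condition $C_\sigma$ below, where $C_0$ is empty:
$$
\begin{array}{ll}
C_1:\ f_1=f_2+f_8=2f_5, & C_5:\ f_5=f_2+f_3,\\
C_2:\ f_2=2f_1=f_3+f_8, & C_6:\ f_1+f_5=2f_3,\\
C_3:\ f_3=f_1+f_2, & C_7:\ f_2+f_5=2f_8,\\
C_4:\ f_1+f_3=2f_2=f_5+f_8,\quad & C_8:\ f_8=f_3+f_5 .
\end{array}
$$
The nine systems have the following solutions.
$$
\begin{array}{c|c|l}
j&\sigma&\text{basis of the solutions }(f_1,f_2,f_3,f_5,f_8)\\ \hline
0&0,4,6,7&(1,1,1,1,1)\\
1&3,5,6,8&(1,0,1,1,2),\ (0,1,1,2,3)\\
2&2,4,5,7&\text{none}\\
3&1,3,4,6&\text{none}\\
4&0,2,3,5&(1,2,3,5,-1)\\
5&1,2,4,8&\text{none}\\
6&0,1,3,7&(2,1,3,1,1)\\
7&0,2,6,8&(4,8,3,2,5)\\
8&1,5,7,8&(2,1,0,1,1)
\end{array}
$$
The kernel has dimension $7$, and the rank is $45-7=38$.
\end{proof}

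\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of (a)]
Let $\pi$ be as in Proposition~\ref{prop:fibers}. We show that the larger scheme
$F$ already gives a log canonical pair. By Theorem~\ref{thm:arcs}, it suffices to
prove that $\Cont^m(F)$ has codimension at least $em$ for each $m\ge1$.

Let $\g\in J_m$ be the jet of an arc in $\Cont^m(F)$. The algebra $R_\g$ has length
$m$ and is a product of local $\L$-algebras $R_1,\dots,R_p$, one for each connected
component of the fiber over $\g(0)$. By Proposition~\ref{prop:fibers} and
Nakayama's lemma, each $R_i$ is generated by four elements as a module or by one
element as an algebra. There are finitely many possibilities for the underlying
pointed modules $M_1,\dots,M_p$, so we may fix them.

Let $S_i=S(M_i)$ if $M_i$ is generated by four elements, and $S_i=S^\circ(M_i)$
otherwise. Put $S=\prod S_i$ and $G=\prod G(M_i)$. Then $\dim S\le\dim G$ by
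Proposition~\ref{prop:moduli}. For $\sigma\in S$, let $R^\sigma$ be the
corresponding algebra structure on $\prod M_i$. Consider the constructible set
$$
T=\{(\sigma,\iota,\g)\mid \sigma\in S,\ (\iota,\g)\in H_m(R^\sigma),\
R_\g\to R^\sigma\text{ is bijective}\}.
$$
Its image in $J_m$ contains all the jets under consideration.

If $\sigma$ occurs in $T$, then $\Spec R^\sigma/tR^\sigma$ is isomorphic to a
fiber of $\pi$. Lemma~\ref{lem:H} therefore applies, and gives
$$
\dim T\le\dim S+\dim J_m-em .
$$
The group $G$ acts on $T$ by transport of structure, without moving $\g$. The
action is free, since it composes the bijection $R_\g\to\prod M_i$ with an element
of $G$. Hence the image of $T$ in $J_m$ has dimension at most
$\dim T-\dim G\le\dim J_m-em$.
\end{proof}

For part (b) we have to estimate the order of $\I_V$ itself along an arc, and the
length of $R_\g$ is only an upper bound for it. Smoothability gives the lower
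bound.

\begin{lem}\label{lem:order}
Suppose that $\pi$ is $A_0$-transverse. If $K\in\K$ and
$(\iota,\g)\in H_{10}(R_K)$, then $\I_V$ has order at least $10$ along $\g$.
\end{lem}

\begin{proof}
Using an affine chart of $P$ around $\g(0)$, we identify jets with polynomial maps
$\A^1\to\A^N$ of degree at most $10$. Let $Z_\lambda$ be the flat family with
$Z_0=\Spec R_K$ and $Z_\lambda=\lambda\Gamma$ for $\lambda\ne0$. The morphisms from
$Z_\lambda$ to $X$, and likewise those to $\A^N$, are parametrized by a scheme that
is smooth over the $\lambda$-line. Consider the equation
$$
\pi\circ\iota_\lambda=\g_\lambda\circ t|_{Z_\lambda}
$$
for a morphism $\iota_\lambda\colon Z_\lambda\to X$ and a polynomial map
$\g_\lambda$ of degree at most $10$. At $\lambda=0$ it has the solution
$(\iota,\g)$, where its linearization \eqref{eq:lin} is surjective. By the implicit
function theorem, this solution extends holomorphically to small $\lambda$.

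If $f$ is a local section of $\I_V$, then for small $\lambda\ne0$ the function
$f\circ\g_\lambda$ vanishes on the ten distinct points of $\lambda\,t(\Gamma)$.
Letting $\lambda\to0$, we find that $f\circ\g$ vanishes to order at least $10$ at
the origin.
\end{proof}

\begin{proof}[Proof of (b)]
Let $\pi$ be general. We first find a connected component of a fiber that is
isomorphic to $\Spec A_0$. The bundle
$\Omega_X\otimes\pi^*T_P=\Omega_X(1)\otimes\pi^*T_P(-1)$ is ample, as $T_P(-1)$ is
globally generated. By the theorem of Fulton and Lazarsfeld \cite{FL}, the locus
$$
D_k=\{x\in X\mid\dim\ker d\pi_x\ge k\}
$$
is therefore nonempty, of dimension at least $n-k(k+e)$, whenever this number is
nonnegative. In particular $\dim D_4\ge n-4e-16\ge0$.

At a point of $D_4$ the local ring of the fiber maps onto $A_0$. If it is not
$A_0$, then it has a quotient $A$ with Hilbert function $(1,5)$ or $(1,4,1)$. In
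the first case $\dim\Aut A=25$. In the second, $\dim\Aut A\ge20-9=11$ by the count
used in Proposition~\ref{prop:fibers}. By Lemma~\ref{lem:Mather}, such points form
a set of dimension at most $n-5e-11<n-4e-16$. So the required component exists.

Now let $J=J_{10}$. Let $T$ be the set of triples $(K,\iota,\g)$ with $K\in\K$ and
$(\iota,\g)\in H_{10}(R_K)$, such that $\iota_0$ maps $\Spec A_0$ isomorphically
onto a connected component of a fiber. The last condition is open, since it says
that the local ring of the fiber has length at most five modulo the cube of its
maximal ideal. By Lemma~\ref{lem:H}, every $K\in\K$ occurs in $T$, and
$$
\dim T=\dim\K+\dim J-10e .
$$
A point of $T$ gives a local factor $R_{\g,x}$ of $R_\g$ and a surjection
$R_{\g,x}\to R_K$ that is bijective modulo $t$. We claim that the subset
$T'\subseteq T$ where this surjection is not bijective has dimension less than
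$\dim T$.

At a point of $T'$, the surjection factors through a quotient $R'$ of $R_{\g,x}$
of length $11$, and $R'/tR'=A_0$. Lifting $x_1,\dots,x_4$ to $R'$, we can write
$R'=\Sym W/I'$ with $\m\cdot(K)\subset I'\subset(K)$, where $\m=(W)$. Since
$\m\cdot(K)=\m^3$, we have $I'=K'+\m^3$ for a hyperplane $K'\subset K$. Thus every
point of $T'$ comes from a choice of $K$, of a point $K'$ in a projective space of
dimension $10$, and of a point of $H_{10}(R')$. By Lemma~\ref{lem:H}, the last
choice depends on $\dim J-11e$ parameters. The substitutions
$x_i\mapsto x_i+\kappa_i$, with $\kappa_i\in K/K'$, form a four-dimensional group
of automorphisms of the $\L$-algebra $R'$. This group acts freely on $H_{10}(R')$
and does not change the resulting point of $T'$. Hence
$$
\dim T'\le\dim\K+10+\dim J-11e-4=\dim T+6-e ,
$$
which proves the claim, since $e\ge7$.

Given $\g$, a point of $T\setminus T'$ over $\g$ is determined by one of finitely
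many local factors $R_{\g,x}$, of length $10$, together with the four elements of
its maximal ideal that correspond to $x_1,\dots,x_4$. The fibers of
$T\setminus T'\to J$ thus have dimension at most $36$. As $\dim\K\ge38$, the image
of $T$ has codimension at most $10e-2$ in $J$. By Lemma~\ref{lem:order},
$$
\codim\Cont^{\ge10}(V)\le10e-2 .
$$
Theorem~\ref{thm:arcs} shows that $(P,eV)$ is not log canonical.
\end{proof}

\section{Applications to Du Bois singularities and regularity}

Suppose that $(P,eV)$ is log canonical. Take $k>e$ general hypersurfaces
$H_1,\dots,H_k$ of large degree containing $V$, and let
$\Delta=\frac ek\sum H_i$. By Bertini's theorem on a log resolution of $\I_V$, the
pair $(P,\Delta)$ is log canonical. Blowing up the generic point of $V$ shows that
$V$ is one of its log canonical centers.

\begin{proof}[Proof of Corollary~\ref{cor:DB}]
By Theorem~\ref{thm:main}(a), the above applies. Every log canonical center of a
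log canonical pair is Du Bois \cite[Theorem~1.4]{KK}, and Du Bois varieties are
seminormal \cite{Sai}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:phi}]
The upper bound is Theorem~\ref{thm:main}(a) with $e=\lceil(n-4)/4\rceil$. For the
lower bound, take $X$ with $\Omega_X(1)$ ample. By Theorem~\ref{thm:main}(b), it is
enough to show that $(P,eV)$ is not log canonical when $e\le6$ and $n$ is large.

By a theorem of Helmke \cite{Hel}, a log canonical center of codimension $e$ of a
log canonical pair on a smooth $N$-fold has multiplicity at most $\binom Ne$ at
every point. Let $k$ be the largest integer with $k(k+6)\le n$. As in the proof of
Theorem~\ref{thm:main}(b), there is a point $x\in D_k$. In suitable local
coordinates $y_i$ at $x$, the ideal of the fiber is contained in
$(y_1,\dots,y_{n-k})+\m_x^2$. Since $\pi$ is finite and birational onto $V$, the
multiplicity of $V$ at $\pi(x)$ is at least $2^k$. This exceeds $\binom{n+6}{6}$
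for large $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reg}]
By \cite[Corollaries~1.4 and~5.1]{dFE}, the vanishing and \eqref{eq:BEL} hold for
every subvariety $V\subset P$ of codimension $e$ with $(P,eV)$ log canonical, and
equality holds in \eqref{eq:BEL} only for complete intersections. We apply this
using Theorem~\ref{thm:main}(a).

Lemma~\ref{lem:Mather}, applied to the two algebras of length two, shows that
$X\to V$ is an isomorphism outside a set of dimension at most $n-e$. If $e\ge2$ and
$V$ is singular, then $V$ is regular in codimension one but differs from its
normalization $X$. By Serre's criterion it is not Cohen--Macaulay, so it is not a
complete intersection.
\end{proof}

\begin{eg}
Every smooth projective variety of dimension at most $12$ is the normalization of
a Du Bois subvariety of codimension two in projective space that satisfies
\eqref{eq:BEL}. For $n=100$, a general projection to $\P^N$ gives a log canonical
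pair for every $N\ge124$, whereas \cite[Example~5.7]{dFE} treats $N=200$. If the
embedding is sufficiently positive, then the pair is not log canonical for
$107\le N\le121$.
\end{eg}

\begin{rmk}
In terms of the length of the fibers the result is sharp. Components of length at
most four do no harm, and the singularity in Theorem~\ref{thm:main}(b) comes from
a single component of length five. For large $e$, the undecided values
$4e+5\le n\le4e+15$ depend on the algebras of length five and embedding dimension
two or three. We do not know whether they all give log canonical pairs.
\end{rmk}

\end{document}
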